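\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}

\renewcommand{\P}{{\bf P}}
\newcommand{\E}{{\bf E\,}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Stability of Weighted Majority by Conditioning]
{Noise Stability of Weighted Majority by Conditioning on the Difference}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Peres (2004) proved that flipping each of $n$ unbiased bits with probability
$\eps$ changes a weighted majority with probability at most $2\sqrt\eps$,
and that the constant can be lowered to $\sqrt{2/\pi}$ asymptotically.
We give a short proof of both statements. It uses no random partition of the
variables: we condition on the difference between the original and the noisy
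input, and apply Cauchy--Schwarz. A few more lines give the optimal asymptotic
constant $2/\pi$, which answers a question of Peres.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Benjamini, Kalai and Schramm \cite{BKS} discovered that the noise sensitivity of
a weighted majority has a bound, of order $\eps^{1/4}$, that depends on neither
the weights nor the number of voters. Peres \cite{Pe} found the correct order,
$\eps^{1/2}$. The purpose of this note is to derive his theorem from a single
identity.

Throughout, $0<\eps\le 1/2$, the vector $X$ is uniform on $\{-1,1\}^n$, and $Y$
is obtained from $X$ by reversing each coordinate with probability $\eps$,
independently of the other coordinates and of $X$. For nonzero real weights
$w_1,\ldots,w_n$ and a threshold $t\in\R$, put
$$
f(x)=\sgn\bigl(\la w,x\ra-t\bigr),\qquad
p_\eps(n,w,t)=\P\bigl(f(X)\ne f(Y)\bigr).
$$
Here $\sgn 0=0$, so a tie counts as a third outcome. Let
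$$
p_\eps^*=\limsup_{n\to\infty}\,\sup_{w,t}\,p_\eps(n,w,t).
$$

\begin{theorem}[Peres \cite{Pe}] \label{main}
For all $n,w,t$ and $\eps$ as above,
\begin{equation}\label{half}
p_\eps(n,w,t)\le 2\sqrt\eps .
\end{equation}
In addition,
\begin{equation}\label{asymp}
\limsup_{\eps\to0}\frac{p_\eps^*}{\sqrt\eps}\le\sqrt{2/\pi}.
\end{equation}
\end{theorem}

The proof in \cite{Pe} distributes the variables at random among
$m=\lfloor 1/\eps\rfloor$ blocks and a remainder, averages over the block to be
flipped, and controls ties by Sperner's theorem. The simplest earlier proof I
know is the version for two-valued $f$ in \cite[Section 5.5]{OD}, due to Gopalan
and using an idea from \cite{DHK}. It rounds $\eps$ to $1/m$, uses random blocks
and random signs to form a weighted majority of $m$ variables, and bounds the
total influence of that function by monotonicity and Cauchy--Schwarz. We apply
these last two tools directly to the pair $(X,Y)$. This removes the blocks, the
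auxiliary function and the rounding, and (\ref{half}) needs no separate
treatment of ties. For (\ref{asymp}), the only further tool is the central limit
theorem.

For equal weights and $t=0$, the central limit theorem and Sheppard's formula
\cite{Sh} give the classical limit
\begin{equation}\label{maj}
\lim_{n\to\infty}p_\eps\bigl(n,(1,\ldots,1),0\bigr)
=\frac1\pi\arccos(1-2\eps)=\frac2\pi\sqrt\eps+O(\eps^{3/2}).
\end{equation}
Peres \cite[Remark 4]{Pe} asked whether (\ref{asymp}) holds with the constant
$2/\pi$. Sharpening one inequality in our proof shows that it does.

\begin{theorem}\label{sharp}
As $\eps\to0$, uniformly in $n,w$ and $t$,
\begin{equation}\label{best}
p_\eps(n,w,t)\le\Bigl(\frac2\pi+o(1)\Bigr)\sqrt\eps+\P\bigl(f(X)=0\bigr).
\end{equation}
Consequently $p_\eps^*/\sqrt\eps\to2/\pi$ as $\eps\to0$.
\end{theorem}

A two-valued threshold function on the cube can always be represented without
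ties, and then the last term in (\ref{best}) vanishes. This case is the weak
form of the ``Majority is Least Stable'' conjecture listed in \cite{ODopen}.

\section{Proof of Theorem \ref{main}}

For $S\subseteq\{1,\ldots,n\}$ write $x_S=\prod_{i\in S}x_i$, and expand $f$ on
the cube in this orthonormal basis:
$$
f(x)=\sum_S a_Sx_S,\qquad a_S=\E[f(X)X_S],\qquad \sum_S a_S^2=\E f(X)^2\le1 .
$$
Let
$$
D=(X-Y)/2 .
$$
Thus $D_i=X_i$ if bit $i$ is flipped, and $D_i=0$ otherwise. The $D_i$ are
independent with mean $0$ and variance $\eps$, so the products $D_S$ are
orthogonal and $\E D_S^2=\eps^{|S|}$. Given $D$, the pairs $(X_i,Y_i)$ are
independent with means $(D_i,-D_i)$, because an unflipped bit is still uniform.
Hence $\E(X_S\mid D)=D_S$ and $\E(Y_S\mid D)=(-1)^{|S|}D_S$.

The vector $D$ determines the direction in which $f$ can change:
$f(X)\ge f(Y)$ if $\la w,D\ra\ge0$, and $f(X)\le f(Y)$ otherwise. So no
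cancellation occurs when $f(X)-f(Y)$ is averaged given $D$, and
\begin{equation}\label{key}
q:=\tfrac12\,\E|f(X)-f(Y)|
=\tfrac12\,\E\Bigl|\E\bigl(f(X)-f(Y)\bigm| D\bigr)\Bigr|
=\E\Bigl|\sum_{|S|\text{ odd}}a_SD_S\Bigr| .
\end{equation}
By Cauchy--Schwarz, $q^2\le\sum_{|S|\text{ odd}}a_S^2\,\eps^{|S|}\le\eps$.
Since $f$ is integer valued, $p_\eps(n,w,t)\le2q$, and (\ref{half}) follows.

\medskip

We turn to (\ref{asymp}). Write $a_i=a_{\{i\}}$ and $L=\sum_ia_iD_i$. The terms
with $|S|\ge3$ in (\ref{key}) add up to a variable of $L^2$ norm at most
$\eps^{3/2}$, so
\begin{equation}\label{lin}
q\le\E|L|+\eps^{3/2}.
\end{equation}
Put $b_i=\eps^{-1/2}\,\E[D_i\sgn L]$. Then $|b_i|\le\sqrt\eps$, and Bessel's
inequality for the orthonormal variables $\eps^{-1/2}D_i$ gives $\|b\|_2\le1$.
Therefore, as $\eps\to0$,
\begin{equation}\label{dual}
\frac{\E|L|}{\sqrt\eps}=\sum_ia_ib_i=\E\bigl[f(X)\la b,X\ra\bigr]
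\le\E|\la b,X\ra|=\sqrt{2/\pi}\,\|b\|_2+o(1).
\end{equation}
The last step is the central limit theorem, and its error is uniform in $n,w,t$.
Indeed, any sequence of vectors $b$ with $\|b\|_2\le1$ and $\max_i|b_i|\to0$ has
a subsequence on which $\|b\|_2$ tends to some $s\ge0$. Along it, $\la b,X\ra$
tends in law to $N(0,s^2)$, and the first absolute moments converge because the
second moments are bounded.

It remains to account for ties. For $u,v\in\{-1,0,1\}$ we have
$2\cdot\one_{\{u\ne v\}}\le|u-v|+\one_{\{u=0\}}+\one_{\{v=0\}}$, whence
\begin{equation}\label{ties}
p_\eps(n,w,t)\le q+\P\bigl(f(X)=0\bigr).
\end{equation}
For $n\ge2$, noise of rate $1/n$ flips exactly one bit with probability
$(1-1/n)^{n-1}\ge1/e$. A single flip breaks any tie, since the weights are
nonzero. Thus (\ref{half}) gives
\begin{equation}\label{rare}
\P\bigl(f(X)=0\bigr)\le e\,p_{1/n}(n,w,t)\le 2e/\sqrt n .
\end{equation}
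Combining (\ref{lin})--(\ref{rare}) with $\|b\|_2\le1$, and letting first
$n\to\infty$ and then $\eps\to0$, we obtain (\ref{asymp}). \qed

\section{Proof of Theorem \ref{sharp}}

We improve the bound $\|b\|_2\le1$ to $\|b\|_2\le\sqrt{2/\pi}$ for
$\eps\le1/3$. The characteristic function of $D_i$ is $\varphi(u)=1-\eps y>0$,
where $y=1-\cos u$. Since $1-(1-\eps)y\le1-2\eps y\le(1-\eps y)^2$,
$$
(\log\varphi)''(u)=-\eps\,\frac{1-(1-\eps)y}{(1-\eps y)^2}\ge-\eps .
$$
Integrating twice from $0$ gives $\varphi(u)\ge e^{-\eps u^2/2}$ for all real
$u$. Hence, if $G$ is a centered normal variable with variance $\eps\|b\|_2^2$,
then
$$
\E\cos\bigl(u\la b,D\ra\bigr)=\prod_i\varphi(ub_i)\ge\E\cos(uG).
$$
The formula $|x|=\frac2\pi\int_0^\infty(1-\cos ux)\,u^{-2}\,du$ now yields
$\E|\la b,D\ra|\le\E|G|$. By the definition of $b$,
$$
\|b\|_2^2=\eps^{-1/2}\,\E\bigl[\la b,D\ra\sgn L\bigr]
\le\eps^{-1/2}\,\E|G|=\sqrt{2/\pi}\,\|b\|_2 ,
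$$
as required. Inserting this bound in (\ref{dual}), and using (\ref{lin}) and
(\ref{ties}), proves (\ref{best}). The limit of $p_\eps^*/\sqrt\eps$ follows
from (\ref{best}), (\ref{rare}) and the lower bound provided by (\ref{maj}).
\qed

\medskip

\noindent{\bf Remarks.}

\noindent{\bf 1.} I have not seen identity (\ref{key}) or Theorem \ref{sharp}
elsewhere, but several ingredients are known. The sign of $\la w,D\ra$ is
already central in \cite{Pe}. The estimate following (\ref{key}) is the usual
maximal correlation bound for the erasure channel; see \cite{Wi,Ya,KKM}. The
inequality in (\ref{dual}), followed by normal approximation, is the device
behind the $2/\pi$ theorem of \cite{KKMO}. Inequality (\ref{rare}) is a weak form
of the Littlewood--Offord bound
$\P(f(X)=0)\le\binom{n}{\lfloor n/2\rfloor}2^{-n}$ of Erd\H{o}s \cite{Er}.
Comparing absolute moments through characteristic functions, as in Section 3, is
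a standard method for Khintchine inequalities; see \cite{Ha}.

\noindent{\bf 2.} After his theorem, Peres records the further estimate
$$
p_\eps(n,w,t)\le\frac1m\,\E|2B_m-m|
+\bigl[1-(1-\eps)^n\bigr]\binom{n}{\lfloor n/2\rfloor}2^{-n},
$$
with $m=\lfloor1/\eps\rfloor$ and $B_m$ a Binomial$(m,1/2)$ variable. We did not
need it, but it is quickly recovered by bringing back his blocks. As $(X,Y)$ is
exchangeable, $q=\E[f(X)\sgn\la w,D\ra]$. Take disjoint random sets
$A_1,\ldots,A_m$, independent of $X$, each distributed as the set of flipped
bits, and let $\xi_j=\sgn\sum_{i\in A_j}w_iX_i$. Given the sets, the $\xi_j$ are
independent, symmetric and bounded by $1$, so convexity gives
$$
mq=\E\Bigl[f(X)\sum_j\xi_j\Bigr]\le\E\Bigl|\sum_j\xi_j\Bigr|\le\E|2B_m-m|.
$$
In (\ref{ties}), ties need only be counted when some bit is flipped, and
Erd\H{o}s's bound then supplies the second term.

\noindent{\bf 3.} If $t=0$ and there are no ties, then $f$ is odd and
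(\ref{key}) reads
$$
p_\eps(n,w,0)=\E\bigl|\E(f(X)\mid D)\bigr| .
$$
The right side is the objective $\Phi_\eps(f)$ in correlation distillation with
erasures \cite{Ya}. Kamath, Kumar and Manurangsi \cite{KKM} found, by two
separate calculations, that a particular perturbation of simple majority changes
noise sensitivity and $\Phi_\eps$ by the same amount. The identity explains this.
It also shows that their conjectured bound
$\Phi_\eps(f)\le\frac2\pi\arcsin\sqrt\eps$, for unbiased Boolean $f$ and
$\eps<1/2$, would imply $p_\eps(n,w,0)\le\frac1\pi\arccos(1-2\eps)$ in the
absence of ties. The latter is the refined ``Majority is Least Stable''
conjecture stated in \cite{KKM}. Theorem \ref{sharp} establishes it only to
leading order as $\eps\to0$.

\end{document}
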